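\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
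\newtheorem{define}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A generic converse to the energy criterion]{Connecting orbits and a generic converse to the energy criterion for standing waves of the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear stability, for all time, of standing waves of the nonlinear Schr\"odinger equation on a compact interval. The equation has a general smooth local nonlinearity and is subject to a Baire generic compact Hamiltonian perturbation, which may be arbitrarily small. We prove that a standing wave is orbitally stable if and only if conservation of mass and energy confines it. In particular, every sign-changing wave is unstable, even when it is spectrally stable and the perturbation is required to vanish to infinite order at the wave. For nondegenerate waves, stability is decided by the three integers that enter the Maslov index bound of Cox, Curran, Latushkin and Marangell. We also show that a generic solution is dense in its component of the mass--energy surface, and that generic smooth solutions have unbounded Sobolev norms. These results follow from a $C^\infty$ connecting theorem. Its proof reduces the equation to finitely many modes, and then uses a large block of high modes both as a clock and as a reservoir of energy.
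\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We determine which standing waves $e^{i\beta t}\phi(x)$ of the nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
i\psi_t=\psi_{xx}+f(x,|\psi|^2)\psi,\qquad \psi(0,t)=\psi(\ell,t)=0,
\end{equation}
are orbitally stable once a generic compact perturbation is added to the Hamiltonian. They are exactly the waves that are held in place by the mass and the energy (Theorems \ref{thm:wave} and \ref{thm:LD}).

Our method is global. We show that two states of equal mass and energy can be approximately joined by a solution, after a $C^\infty$-small change of the Hamiltonian, whenever no energy barrier separates them (Theorem \ref{thm:connect}). No smallness, nonresonance or integrability assumption is made on \eqref{nls}. The same theorem gives the quasi-ergodic property for these equations (Theorem \ref{thm:dense}).

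The linear theory is organised around the Morse indices $P$ and $Q$ of the two Schr\"odinger operators $L_+$ and $L_-$ that make up the Hessian at a real wave. Jones \cite{J} and Grillakis \cite{G} showed that a large enough mismatch between $P$ and $Q$ produces a positive eigenvalue. On a compact interval, Cox, Curran, Latushkin and Marangell \cite{CCLM} obtained at least $|P-Q-\fc|$ such eigenvalues, where $\fc$ is a corner contribution to a Maslov index. In the other direction, a strict local minimiser of the energy at fixed mass is orbitally stable \cite{GSS}. For a nondegenerate Dirichlet wave this is the case $P+Q=\fc$.

The two criteria leave a large gap, which contains all sign-changing waves with $P-Q=\fc$. Such a wave may be spectrally stable. It then has eigenvalues of negative Krein signature \cite{KKS}, and the linearisation does not decide its fate. On $\R^d$ one expects instability, because the modes of negative energy can grow by emitting radiation. Cuccagna \cite{C} and Cuccagna and Maeda \cite{CM} proved results of this kind under spectral and Fermi golden rule hypotheses. On an interval there is no radiation, and instability can actually fail. The snoidal waves of the defocusing cubic equation are orbitally stable in $H^2$ with respect to subharmonic perturbations \cite{BDN,GP}, which include Dirichlet perturbations after odd reflection. That proof uses an additional conservation law. Our results show that, in the energy space, stability beyond the energy criterion is exceptional.

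The corresponding question in finite dimensions is Arnold's conjecture \cite{A}. It asserts that, with at least three degrees of freedom, an elliptic equilibrium with indefinite Hessian is generically Lyapunov unstable. Douady \cite{D} constructed smooth unstable examples with prescribed Birkhoff normal form, and Fayad \cite{F} constructed analytic ones. Fayad, Paradela, Saprykina and Seara \cite{FPSS} recently showed that nondegenerate integrable analytic Hamiltonians with an indefinite equilibrium and at least five degrees of freedom can be approximated by unstable ones. The preprint \cite{AD} treats generic diffusion for nearly integrable analytic systems. Away from integrability, generic transitivity is known for conservative and symplectic diffeomorphisms in the $C^1$ topology \cite{BC,ABC}, while Herman showed that the quasi-ergodic hypothesis can fail robustly in high smoothness (see \cite{Y}). None of these results applies to a partial differential equation.

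In infinite dimensions, Bourgain \cite{B} and Hani \cite{H} found unbounded Sobolev orbits for specially modified nonlinearities, and Giuliani and Guardia \cite{GG} constructed diffusion in infinite lattices. Growth of a high Sobolev norm needs only a very small transfer of energy. Orbital instability in the energy space requires a transfer of fixed size, starting from arbitrarily small disturbances.

We should be clear about what is not proved. Our perturbations are smooth, autonomous and have the symmetries of \eqref{nls}, but they are nonlocal in $x$. We do not decide stability in the gap for a given $f$ with no perturbation, nor for a generic local $f$.

The proof draws on several known ideas. The reduction to finitely many modes combines paralinearisation \cite{Bo} with the growth of the gaps between eigenvalues, in the spirit of inertial manifolds \cite{FST}. Steering a conservative system by weak controls and recurrence goes back to Lobry \cite{L}. Letting one subsystem time the kicks given to another is the idea behind Herman's synchronised diffusion \cite{MS}. The Baire arguments follow the pattern of \cite{BC,H}. The point that makes these work in the $C^\infty$ topology is a count of dimensions. Steering $N$ modes with controls of size $\kappa$ takes time $O(\kappa^{-2N})$. A clock made of $n$ further modes can tell that many instants apart at a cost of only $\kappa^{-O(N/n)}$ per derivative. In a partial differential equation we may choose $n$ after $N$.

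Section \ref{sec:setup} introduces the perturbations and states the results. Section \ref{sec:reduction} carries out the reduction, and Section \ref{sec:orbits} constructs the connecting orbits. In Section \ref{sec:app} we deduce the stability criteria and the existence of dense orbits.

\textbf{Notation}: The complex $L^2$ inner product is $(\cdot,\cdot)$, its real part is $\langle\cdot,\cdot\rangle$, and $\|\cdot\|$ is the $L^2$ norm. Gradients are taken with respect to $\langle\cdot,\cdot\rangle$, and smoothness is meant over $\R$. Distances are measured in $H^1_0$ unless stated otherwise. We write $\T=\R/2\pi\Z$. A set is \emph{residual} if it contains a countable intersection of open dense sets.

\section{Set-up and statement of main results}\label{sec:setup}

We rescale so that $\ell=\pi$. Throughout, $f(x,\rho)$ is real and smooth on $\R\times[0,\infty)$, and is even and $2\pi$-periodic in $x$. This includes every smooth $f(\rho)$, with no condition on sign or growth.

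Write $\psi=\sum_{j\ge1}\psi_je_j$, where $e_j=\sqrt{2/\pi}\,\sin jx$. Let $X^s$ be the space of odd functions in $H^s(\T)$, with norm $\|\psi\|_s^2=\sum j^{2s}|\psi_j|^2$. Thus $X^1=H^1_0(0,\pi)$, and $X^\infty=\bigcap_sX^s$ is a Fr\'echet space. Let $\Pi_m$ be the orthogonal projection onto the complex span $Y_m$ of $e_1,\dots,e_m$, and let $\Pi_m^\perp=I-\Pi_m$. The mass and energy of \eqref{nls} are $M(\psi)=\frac12\|\psi\|^2$ and $H=\cT+\cN$, where
\[
\cT(\psi)=\tfrac12\|\psi\|_1^2,\qquad
\cN(\psi)=-\frac12\int_0^\pi\!\!\int_0^{|\psi(x)|^2}f(x,\rho)\,d\rho\,dx .
\]

Let $\cA$ be the space of smooth $F\colon X^1\to\R$ such that $\nabla F$ maps $X^s$ smoothly into itself for each $s\in\N$, and all the seminorms
\[
[F]_k=\sup_{\|\psi\|_1\le k}|F(\psi)|+\max_{1\le s\le k}\ \max_{0\le j\le k}\ \sup_{\|\psi\|_s\le k}\|D^j\nabla F(\psi)\|_{(X^s)^j\to X^s}
\]
are finite. This is a Fr\'echet algebra, and $\cN\in\cA$. Every $F\in\cA$ is Lipschitz for the $L^2$ norm on bounded subsets of $X^1$, and so is weakly continuous there. We call $F$ \emph{symmetric} if $F(e^{i\theta}\psi)=F(\bar\psi)=F(\psi)$, and \emph{finite-mode} if $F=F\circ\Pi_m$ for some $m$.

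\begin{define}
The space $\cG$ of \emph{compact perturbations} is the closure in $\cA$ of the symmetric finite-mode functionals.
\end{define}

The space $\cG$ is again a Fr\'echet algebra, so its residual subsets are dense. For $G\in\cG$ we set $H_G=H+G$ and consider $\psi_t=i\nabla H_G(\psi)$, that is,
\begin{equation}\label{nlsG}
i\psi_t=\psi_{xx}+f(x,|\psi|^2)\psi-\nabla G(\psi).
\end{equation}
The nonlinearity is Lipschitz on bounded subsets of each $X^s$, $s\in\N$. Hence \eqref{nlsG} is locally well posed in $X^s$, and it conserves $M$ and $H_G$. By Gronwall's inequality, a solution in $C([0,T];X^s)$ persists, and varies continuously, under small changes of the initial datum and of $G$.

A \emph{profile} is a nonzero critical point $\phi$ of $H_G$ on a sphere $\{M=\mathrm{const}\}$. Equivalently, $e^{i\beta t}\phi$ solves \eqref{nlsG} for some $\beta\in\R$. A compact set $\cK\subset X^1\setminus\{0\}$ is \emph{stable} if, for each $\e>0$, all solutions that start close enough to $\cK$ exist and stay within $\e$ of $\cK$ for all $t\ge0$. A standing wave is \emph{orbitally stable} if the circle $\cO_\phi=\{e^{i\theta}\phi:\theta\in\R\}$ is stable.

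Our first result concerns a given standing wave of \eqref{nls}. Let $\phi\not\equiv0$ be real and satisfy
\begin{equation}\label{profile}
\phi_{xx}+f(x,\phi^2)\phi+\beta\phi=0,\qquad\phi(0)=\phi(\pi)=0 .
\end{equation}
Then $\phi\in X^\infty$. Let $P$ and $Q$ be the numbers of negative Dirichlet eigenvalues of
\[
L_+=L_--2f_\rho(x,\phi^2)\phi^2\qquad\text{and}\qquad L_-=-\partial_{xx}-f(x,\phi^2)-\beta,
\]
respectively. By Sturm's theorem, $Q$ is the number of zeros of $\phi$ in $(0,\pi)$. We call $\phi$ \emph{nondegenerate} if $L_+$ is invertible and $\langle L_+^{-1}\phi,\phi\rangle\ne0$. In that case the corner term of \cite{CCLM} is
\[
\fc=1\ \text{ if }\ \langle L_+^{-1}\phi,\phi\rangle<0,\qquad \fc=0\ \text{ if }\ \langle L_+^{-1}\phi,\phi\rangle>0 .
\]
Let $\cG_\phi$ be the closed subspace of those $G\in\cG$ that vanish at $\phi$ together with all their derivatives. Such perturbations leave unchanged the wave, its linearisation, and the whole Taylor series of the equation at the wave.

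\begin{theorem}\label{thm:wave}
Let $\phi\not\equiv 0$ be a real solution of \eqref{profile}.
\begin{enumerate}
\item Suppose that $Q\ge1$, or that $P\ge2$, or that $\phi$ is nondegenerate and $P+Q\ne\fc$. Then the wave is orbitally unstable for all $G$ in a residual subset of $\cG_\phi$. More precisely, for each such $G$ there is $\e>0$ such that, for every $s\in\N$, some solution of \eqref{nlsG} with $\psi(0)\in X^\infty$ satisfies
\begin{equation}\label{escape}
\|\psi(0)-\phi\|_s<1/s,\qquad \dist(\psi(T),\cO_\phi)>\e\ \text{ for some }T>0 .
\end{equation}
\item If $\phi$ is nondegenerate and $P+Q=\fc$, then the wave is orbitally stable for every $G\in\cG_\phi$.
\end{enumerate}
\end{theorem}

(The proof is in Section \ref{sec:wave}.) Part (2) is the classical energy criterion, and part (1) is its converse. Thus the difference $P-Q-\fc$ detects real unstable eigenvalues, while the sum $P+Q-\fc$ generically decides nonlinear stability.

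The next result treats all standing waves of \eqref{nlsG} at once, including complex and degenerate ones. For $\psi\ne0$ define the \emph{well} $\cW(\psi)$ to be the path component of $\psi$ in
\[
\{\varphi\in X^1: M(\varphi)=M(\psi),\ H_G(\varphi)\le H_G(\psi)\}.
\]
A compact set $\cK$ is \emph{confined} if, for each $\e>0$, the well $\cW(\psi)$ lies within $\e$ of $\cK$ for all $\psi$ close enough to $\cK$. A solution never leaves the well of its initial datum, so confined sets are stable. This is the Lagrange--Dirichlet argument.

\begin{theorem}\label{thm:LD}
There is a residual set $\cG_*\subset\cG$ such that, for every $G\in\cG_*$, a compact subset of $X^1\setminus\{0\}$ is stable if and only if it is confined. In particular:
\begin{enumerate}
\item A standing wave is orbitally unstable if the Hessian of $H_G$ on the mass sphere has a negative direction at its profile.
\item If $\cO_\phi$ is isolated among the profiles of the same mass, then the wave is orbitally stable if and only if $\phi$ is a local minimiser of $H_G$ at fixed mass.
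\item Every stable compact set consists of profiles. No other periodic orbit or compact invariant torus is stable.
\end{enumerate}
\end{theorem}

The instability is not merely local.

\begin{theorem}\label{thm:dense}
Let $G\in\cG_*$ and $s\in\N\cup\{\infty\}$. For all $\psi_0$ in a residual subset of $X^s$, the solution with datum $\psi_0$ exists in $X^s$ for all $t\ge0$ and has the following properties.
\begin{enumerate}
\item Its $\omega$-limit set in $X^1$ is the closure of the path component of $\psi_0$ in the surface $\{M=M(\psi_0),\ H_G=H_G(\psi_0)\}$.
\item For every $\varphi\in\cW(\psi_0)$ there are times $t_n\to\infty$ with $\psi(t_n)\to\varphi$ uniformly on $[0,\pi]$.
\item $\limsup_{t\to\infty}\|\psi(t)\|_r=\infty$ for every real $r$ with $1<r\le s$.
\end{enumerate}
\end{theorem}

By (2), a generic solution returns uniformly close to any ground state in its well, with the excess energy stored at high frequencies. This is a topological form of the condensation predicted in the theory of soliton turbulence \cite{Z}.

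\begin{rem}
The topology of $\cG$ restricts a perturbation only on bounded sets. Theorem \ref{thm:dense} is therefore mainly of interest when the well is bounded in $X^1$. It says nothing about blow-up for the unperturbed supercritical equation. Stability is decided in a bounded neighbourhood of the wave, so this issue does not affect Theorems \ref{thm:wave} and \ref{thm:LD}.
\end{rem}

All three theorems rest on the following one. Two nonzero states $\psi_0$ and $\psi_1$ are \emph{linked} for $G$ if $\psi_1\in\cW(\psi_0)$ and $H_G(\psi_1)=H_G(\psi_0)$.

\begin{theorem}[Connecting theorem]\label{thm:connect}
Let $\psi_0\in X^s$, with $s\in\N$, and $\psi_1\in X^1$ be linked for $G_0\in\cG$. Let $\cV$ be a neighbourhood of $G_0$ in $\cG$, and let $r,T_0>0$. Then there are $G\in\cV$, $T>T_0$ and a solution $\psi\in C([0,T];X^\infty)$ of \eqref{nlsG} with
\[
\|\psi(0)-\psi_0\|_s<r,\qquad\|\psi(T)-\psi_1\|_1<r .
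\]
\end{theorem}

\section{A symplectic reduction to finitely many modes}\label{sec:reduction}

In this section we show that a small compact perturbation creates an exactly invariant finite-dimensional manifold, on which a long block of modes rotates rigidly. Galerkin truncation does not achieve this. The modes on either side of a cut-off are coupled with strength of order one, however high the cut-off is placed. We remove that coupling by a change of variables.

\subsection{Preliminaries}

\begin{lemma}\label{lem:linear}
If $w\colon Y_m\to X^\infty$ is smooth and $F(\psi)=\langle w(\Pi_m\psi),\psi\rangle$ is symmetric, then $F\in\cG$.
\end{lemma}

\begin{proof}
For $m'\ge m$, the functional $F(\Pi_{m'}\psi)=\langle\Pi_{m'}w(\Pi_m\psi),\psi\rangle$ is symmetric and finite-mode. On a closed ball of $Y_m$, each partial derivative of $w$ has compact range in each $X^s$. Hence $\Pi_{m'}^\perp w\to0$ there with all derivatives, and $F\circ\Pi_{m'}\to F$ in $\cA$.
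\end{proof}

Let $\chi$ be a smooth finite-mode functional with
\begin{equation}\label{chisym}
\chi(e^{i\theta}\psi)=\chi(\psi),\qquad\chi(\bar\psi)=-\chi(\psi).
\end{equation}
The flow $\Phi_\tau$ of $i\nabla\chi$ preserves $M$ and moves only finitely many modes, so it is complete. It is symplectic, and it commutes with phase rotation and with conjugation. We call $\Phi=\Phi_1$ an \emph{admissible} map. Its inverse is admissible too.

\begin{lemma}\label{lem:flow}
The map $F\mapsto F\circ\Phi_\tau$ is continuous on $\cA$ and preserves $\cG$. There are constants $C_k$, depending only on $k$, such that if $[\chi]_{k+1}\le1/C_k$ and $|\tau|\le1$, then
\[
[F\circ\Phi_\tau-F]_k\le C_k[\chi]_{k+1}[F]_{k+1},
\]
and $\|\Phi_\tau(\psi)-\psi\|_s\le[\chi]_{k+1}$ for integers $s\le k$ and $\|\psi\|_s\le k$.
\end{lemma}

\begin{proof}
Since $\Phi_\tau$ is symplectic,
\[
i\nabla(F\circ\Phi_\tau)=(D\Phi_\tau)^{-1}\,(i\nabla F)\circ\Phi_\tau .
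\]
This gives continuity. Symmetric finite-mode functionals are mapped to functionals of the same kind, so $\cG$ is preserved.

If $[\chi]_{k+1}<1$, trajectories starting in the ball of radius $k$ in $X^s$ stay in the ball of radius $k+1$ for $|\tau|\le1$. This gives the last bound. By the variational equations, the derivatives of $\Phi_\tau-I$ of order at most $k+1$ are $O([\chi]_{k+1})$ on the smaller ball. The remaining estimate follows from the displayed identity, the chain rule and the mean value theorem.
\end{proof}

\subsection{Paralinearisation}

\begin{lemma}\label{lem:para}
Let $G_0\in\cG$, $k\in\N$ and $\e'>0$. There are integers $m,d$ and a decomposition into symmetric elements of $\cA$,
\[
\cN+G_0=\cC+\cB+\cR,
\]
in which $\cC$ is finite-mode, $[\cR]_k<\e'$, and
\begin{equation}\label{B}
\cB(\psi)=\frac12\re\sum_{j,l>m}\Big(A_{jl}(a)\psi_j\bar\psi_l+B_{jl}(a)\bar\psi_j\bar\psi_l\Big),\qquad a=\Pi_m\psi .
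\end{equation}
The coefficients have the following properties.
\begin{enumerate}
\item They are symmetric in $j,l$ and vanish for $|j-l|>d$. The $A_{jl}$ are real.
\item They are smooth in $a$. Each derivative is bounded on bounded sets, uniformly in $j$ and $l$.
\item For $j>d$, the diagonal coefficient $A_{jj}(a)=\nu(a)$ does not depend on $j$.
\item $A_{jl}(e^{i\theta}a)=A_{jl}(\bar a)=A_{jl}(a)$, $B_{jl}(e^{i\theta}a)=e^{2i\theta}B_{jl}(a)$ and $B_{jl}(\bar a)=\overline{B_{jl}(a)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $b=\Pi_m^\perp\psi$ and expand the integrand of $\cN$ to second order in $b$:
\begin{equation}\label{taylor}
\cN(\psi)=\cN(a)+\langle\nabla\cN(a),b\rangle+\frac12\re\int_0^\pi\big(A|b|^2+B\bar b^2\big)dx+\int_0^\pi R(x,a,b)\,dx .
\end{equation}
Here $A=-f-f_\rho|a|^2$ and $B=-f_\rho a^2$, with $f$ and $f_\rho$ evaluated at $(x,|a(x)|^2)$. The function $R$ is smooth, does not depend on $m$, and is $O(|b|^3)$ as $b\to0$.

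The gradient of the last term of \eqref{taylor} is $\Pi_m\partial_aR+\Pi_m^\perp\partial_bR$. Both $\partial_aR$ and $\partial_bR$ are finite sums of terms $S(x,a,b)\,b'b''$, where $S$ is smooth and $b',b''$ are real or imaginary parts of $b$. By the Cauchy--Schwarz inequality, $\|\Pi_m^\perp u\|_{L^\infty}\le Cm^{-1/2}\|u\|_1$. The product estimate in $H^s(\T)$ then gives
\[
\|(\Pi_m^\perp u)(\Pi_m^\perp u')\|_{H^s}\le C_sm^{-1/2}\|u\|_s\|u'\|_s\qquad(s\ge1).
\]
Each Fr\'echet derivative of $S\,b'b''$ with respect to $\psi$ is a sum of terms that still contain two factors in the range of $\Pi_m^\perp$. The remaining factors are bounded in the algebra $H^s(\T)$, uniformly in $m$. So the last term of \eqref{taylor} has seminorm $[\,\cdot\,]_k\le Cm^{-1/2}$. We fix $m$ so that this is less than $\e'/3$.

The first two terms of \eqref{taylor} belong to $\cG$, by Lemma \ref{lem:linear}. Their sum with $G_0$ is therefore within $\e'/3$ of a symmetric finite-mode functional $\cC$.

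Finally, $A$ and $B$ are even, smooth and periodic in $x$, and depend smoothly on $a\in Y_m$. Their partial cosine sums $A^d$ and $B^d$ of degree $d$ converge to them in every $H^s(\T)$, with all derivatives in $a$, locally uniformly in $a$. For large $d$, replacing $A,B$ by $A^d,B^d$ changes the third term by less than $\e'/3$ in $[\,\cdot\,]_k$. The result is \eqref{B}, with
\[
A_{jl}=\int_0^\pi A^de_je_l\,dx,\qquad B_{jl}=\int_0^\pi B^de_je_l\,dx .
\]
Properties (1)--(4) follow from the formulas for $A$ and $B$ and the identity $\pi e_je_l=\cos(j-l)x-\cos(j+l)x$.
\end{proof}

\subsection{Decoupling a block of modes}

Given $N$ and $n$, we write the points of $Y_{N+n+1}$ as $v+z$, where $v\in Y_N$ and $z=\sum_{j=0}^nz_je_{N+1+j}$. We set $I_j=\frac12|z_j|^2$ and $\lambda_j=(N+1+j)^2$.

\begin{prop}\label{prop:reduce}
Let $G_0\in\cG$, $k\in\N$ and $\e>0$. For every sufficiently large $N$ there are smooth symmetric functions $K,\nu\colon Y_N\to\R$, with
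\begin{equation}\label{Kclose}
|K(v)-H_{G_0}(v)|<\e\qquad\text{for }\|v\|_1\le k,
\end{equation}
that have the following property. For every $n\ge N$ there are $G_1\in\cG$ and an admissible map $\Phi$ such that:
\begin{enumerate}
\item $[G_1-G_0]_k<\e$, and $\|\Phi(\psi)-\psi\|_s<\e$ for integers $s\le k$ and $\|\psi\|_s\le k$;
\item $\nabla(H_{G_1}\circ\Phi)$ maps $Y_{N+n+1}$ into itself, and on that space
\begin{equation}\label{model}
H_{G_1}\circ\Phi\,(v+z)=K(v)+\sum_{j=0}^n\big(\lambda_j+\nu(v)\big)I_j .
\end{equation}
\end{enumerate}
\end{prop}

It is essential that $N$, $K$ and $\nu$ do not depend on $n$.

\begin{proof}
Apply Lemma \ref{lem:para} with $k+2$ in place of $k$ and with a small $\e'\le\e$, to be chosen in terms of $k$ and $\e$. Take $N>m+d$ so large that $\cC=\cC\circ\Pi_N$. Let $K$ be the restriction of $\cT+\cC+\cB$ to $Y_N$, and write $\nu(v)$ for $\nu(\Pi_mv)$. Then \eqref{Kclose} holds. Below, the constants $C$ are independent of $N$ and $n$.

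\emph{Step 1: the coupling.} Let $\cZ$ be the sum of those terms of \eqref{B} in which $j$ or $l$ lies in $\{N+1,\dots,N+n+1\}$, except for the terms $A_{jj}|\psi_j|^2$. Since $n\ge d$, no term of $\cB-\cZ$ has one index at most $N+n+1$ and the other index larger. Hence the gradient of
\[
H^\flat=\cT+\cC+\cB-\cZ
\]
maps $Y_{N+n+1}$ into itself. On that space, $H^\flat$ equals the right-hand side of \eqref{model}.

\emph{Step 2: the change of variables.} Define $\chi$ by making the substitutions
\[
A_{jl}\mapsto\frac{A_{jl}}{i(j^2-l^2)},\qquad B_{jl}\mapsto\frac{B_{jl}}{-i(j^2+l^2)}
\]
in $\cZ$. All the denominators that occur have modulus greater than $N$. The functional $\chi$ is finite-mode, and it satisfies \eqref{chisym} by Lemma \ref{lem:para}(4). Differentiating $\chi$ along the linear flow $\dot\psi_j=ij^2\psi_j$ gives
\[
\langle\nabla\chi,i\nabla\cT\rangle=\cZ+\cZ',
\]
where $\cZ'$ comes from differentiating the coefficients in the direction $-ia_{xx}\in Y_m$.

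A matrix supported in $|j-l|\le d$, with entries bounded by $\vartheta$, has norm at most $C_{s,d}\,\vartheta$ on $X^s$, whatever its size. As $m$ and $d$ are fixed, Lemma \ref{lem:para}(2) therefore gives
\begin{equation}\label{chibound}
[\cZ]_{k+3}\le C,\qquad[\chi]_{k+3}+[\cZ']_{k+3}\le C/N .
\end{equation}
Let $\Phi_\tau$ be the flow of $i\nabla\chi$ and $\Phi=\Phi_1$. We have $\frac{d}{d\tau}\cT\circ\Phi_\tau=-(\cZ+\cZ')\circ\Phi_\tau$. It follows that $H_{G_0}\circ\Phi=H^\flat+\cR'$, where
\[
\cR'=\cR+\big((\cN+G_0)\circ\Phi-(\cN+G_0)\big)-\int_0^1\big(\cZ\circ\Phi_\tau-\cZ+\cZ'\circ\Phi_\tau\big)\,d\tau .
\]
The functional $\cR'\in\cA$ is symmetric. By \eqref{chibound} and Lemma \ref{lem:flow}, $[\cR']_{k+2}\le\e'+C/N$ for large $N$.

\emph{Step 3: the perturbation.} The remainder $\cR'$ need not belong to $\cG$, but it is enough to cancel it to first order along $Y_{N+n+1}$. With $\Pi=\Pi_{N+n+1}$, put
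\[
J(\psi)=\cR'(\Pi\psi)+\langle\nabla\cR'(\Pi\psi),\Pi^\perp\psi\rangle .
\]
Then $J\in\cG$ by Lemma \ref{lem:linear}. By the symmetry of the Hessian,
\[
\nabla J(\psi)=\nabla\cR'(\Pi\psi)+\Pi\,D\nabla\cR'(\Pi\psi)\,\Pi^\perp\psi .
\]
Thus $\cR'-J$ and its gradient vanish on $Y_{N+n+1}$. Also $[J]_{k+1}\le C_k'[\cR']_{k+2}$, where $C_k'$ depends only on $k$.

Set $G_1=G_0-J\circ\Phi^{-1}\in\cG$. Then $H_{G_1}\circ\Phi=H^\flat+(\cR'-J)$, and (2) follows from Step 1. For large $N$, Lemma \ref{lem:flow} gives $[G_1-G_0]_k\le2C_k'(\e'+C/N)$, as well as the bound on $\Phi$. Choosing $\e'<\e/(4C_k')$ and then $N$ large proves (1).
\end{proof}

\section{The connecting orbits}\label{sec:orbits}

We first move the low modes $v$ by a weak time-dependent Hamiltonian. We then make this Hamiltonian autonomous by reading the time from the phases of $z$.

\subsection{Steering in polynomial time}

\begin{lemma}\label{lem:steer}
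Let $h\colon Y_N\to\R$ be smooth and invariant under phase rotation, and let $S\subset Y_N$ be a sphere $\{M=\mathrm{const}>0\}$. Suppose that $v_0$ and $v_1$ lie in the same component of $\{v\in S:h(v)<h_*\}$. Then for all small $\kappa>0$ there are a time $T\in[\kappa^{-1},C\kappa^{-2N}]$ and a smooth $g\colon\R\times Y_N\to\R$ such that:
\begin{enumerate}
\item $g$ is invariant under phase rotation, and vanishes for $t$ outside a compact subset of $(0,T)$;
\item $g$ and each of its derivatives are $O(\kappa)$, uniformly for $t\in\R$ and bounded $v$;
\item the solution of $\dot v=i\nabla_v(h+g)$ with $v(0)=v_0$ stays in $\{v\in S:h(v)<h_*\}$, and $\|v(T)-v_1\|\le\kappa$.
\end{enumerate}
The constants do not depend on $\kappa$.
\end{lemma}

\begin{proof}
Fix a smooth path from $v_0$ to $v_1$ in the given component. Let $p=\lceil1/\kappa\rceil$, and choose points $u_0=v_0,u_1,\dots,u_p=v_1$ on the path with $\|u_j-u_{j-1}\|\le C\kappa$.

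The flow $\Psi_t$ of $i\nabla h$ preserves $M$ and Lebesgue measure, and hence the surface measure of $S$. The cap $U_j\subset S$ of radius $\kappa$ about $u_j$ has measure at least $c\kappa^{2N-1}$. So at most $C\kappa^{1-2N}$ of its images under the maps $\Psi_t$ can be pairwise disjoint. Consequently there are an integer $T_j\in[1,C\kappa^{1-2N}]$ and a point $q_j\in U_j$ with $\Psi_{T_j}(q_j)\in U_j$.

Put $w_0=v_0$, $w_{j+1}=\Psi_{T_j}(q_j)$, $t_0=0$, $t_{j+1}=t_j+T_j$ and $T=t_{p+1}$. Then $T$ has the stated bounds. Since $\|w_j-q_j\|\le C\kappa$, there is a Hermitian matrix $\Lambda_j$ of norm at most $C\kappa$ with $e^{i\Lambda_j}w_j=q_j$. Fix a smooth $\varrho\colon\R\to[0,1]$ that equals $0$ on $(-\infty,\frac14]$ and $1$ on $[\frac34,\infty)$. Define
\[
g(t,v)=\frac12\sum_{j=0}^p\varrho'(t-t_j)\,\big\langle\Lambda_j\Psi_{t_j-t}(v),\Psi_{t_j-t}(v)\big\rangle .
\]
The summands have disjoint supports in $t$, and each involves $\Psi$ only for times of modulus at most one. This gives (1) and (2).

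On $[t_j,t_{j+1}]$ the solution is
\[
v(t)=\Psi_{t-t_j}\big(e^{i\varrho(t-t_j)\Lambda_j}w_j\big).
\]
Since $\Psi_t$ preserves $h$, we get $|h(v(t))-h(u_j)|\le C\kappa$ on this interval. Also $v(T)=w_{p+1}\in U_p$. This proves (3) for small $\kappa$.
\end{proof}

\subsection{The clock}

Let $n\ge2$. By the Borel--Cantelli lemma, for almost every $\omega\in\R^{n-1}$ there is $c_0\in(0,1)$ such that
\begin{equation}\label{dioph}
|q\omega-l|\ge c_0\,q^{-2/(n-1)}\qquad\text{for all }q\in\N,\ l\in\Z^{n-1}.
\end{equation}

\begin{lemma}\label{lem:clock}
Let $\alpha=\alpha_n(\omega,1)\in\R^n$, where $\alpha_n\ge1$ and $\omega$ satisfies \eqref{dioph}. For $T\ge1$ put $\eta=c_0(\alpha_nT)^{-2/(n-1)}$. Then
\[
(t,y)\longmapsto t\alpha+(y,0)
\]
is a diffeomorphism of $(-T,T)\times\{y\in\R^{n-1}:|y|<\eta\}$ onto an open subset of $\T^n$.
\end{lemma}

\begin{proof}
Only injectivity needs proof. Suppose $(t,y)$ and $(t',y')$ have the same image. Then $(t-t')\alpha_n=2\pi q$ for an integer $q$ with $|q|<\alpha_nT$, and $2\pi q\omega+y-y'\in2\pi\Z^{n-1}$. So $q\omega$ is within $\eta/\pi$ of $\Z^{n-1}$, and \eqref{dioph} forces $q=0$. Thus $t=t'$. Since $\eta<1$, also $y=y'$.
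\end{proof}

\subsection{Proof of the connecting theorem}

We need the fact that energy can always be added at high frequency.

\begin{lemma}\label{lem:lift}
Let $G\in\cG$ and $0\ne\varphi\in X^s$, where $s\in\N\cup\{\infty\}$.
\begin{enumerate}
\item Every neighbourhood of $\varphi$ in $X^s$ contains an arc of constant mass, continuous in $X^s$, from $\varphi$ to a point of strictly greater energy.
\item If $E\ge H_G(\varphi)$, there is a sequence $\varphi^j\rightharpoonup\varphi$ in $X^1$ with $H_G(\varphi^j)=E$ and $\varphi\in\cW(\varphi^j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma_j(\tau)=p_j(\tau)(\varphi+\tau e_j/j)$, where $p_j(\tau)>0$ is chosen so that the mass is $M(\varphi)$. As $j\to\infty$ we have $p_j\to1$ in $C^2$ on bounded intervals, and $j\varphi_j\to0$. Hence
\[
\cT(\sigma_j(\tau))=\tfrac12p_j(\tau)^2\big(\|\varphi\|_1^2+2\tau j\re\varphi_j+\tau^2\big)\longrightarrow\cT(\varphi)+\tfrac12\tau^2
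\]
in the same sense. The functions $\sigma_j-\varphi$, $\sigma_j'$ and $\sigma_j''$ are bounded in $X^1$ and tend to zero in $L^2$. Therefore $(\cN+G)\circ\sigma_j$ tends to the constant $(\cN+G)(\varphi)$ in $C^2$. So $H_G(\sigma_j(\tau))\to H_G(\varphi)+\tau^2/2$ in $C^2$ on bounded intervals.

For a fixed large $j$, it follows that $\tau=0$ is not a local maximum of $H_G\circ\sigma_j$. This gives (1). For (2), take $\varphi^j=\sigma_j(\tau_j)$, where $\tau_j\ge0$ is the first value at which the energy equals $E$. The numbers $\tau_j$ exist for large $j$ and are bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:connect}]
We may assume $r<1$. The parameters are chosen in the order $\delta$, $k$, $\e$, $N$, $\mu$, $n$, $\alpha$, $\iota$, $\kappa$.

\emph{Step 1: the path.} Let $E=H_{G_0}(\psi_0)$. Take a path $\gamma\colon[0,1]\to X^1$ of constant mass from $\psi_0$ to $\psi_1$, on which $H_{G_0}\le E$. By Lemma \ref{lem:lift}(1) we can extend $\gamma$ to $[-1,1]$, keeping the mass constant, so that on $[-1,0]$ it is continuous in $X^s$ with $\|\gamma-\psi_0\|_s<r/4$, and
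\[
\delta:=\max H_{G_0}\circ\gamma-E\in(0,r^2/100).
\]
Choose $k\ge\max\{s,\ \|\psi_0\|_s+1,\ \max\|\gamma\|_1+1\}$ and $\e<\delta/4$ such that $[G-G_0]_k<3\e$ implies $G\in\cV$.

\emph{Step 2: the low modes.} Let $S$ be the sphere of mass $M(\psi_0)$ in $Y_N$, and let $\gamma_N$ be the radial projection of $\Pi_N\gamma$ onto $S$. Take $N$ so large that Proposition \ref{prop:reduce} applies and
\[
\|\gamma_N-\gamma\|_1<\e,\quad|H_{G_0}\circ\gamma_N-H_{G_0}\circ\gamma|<\e\ \text{ on }[-1,1],\qquad\|\gamma_N-\gamma\|_s<\e\ \text{ on }[-1,0].
\]
By \eqref{Kclose}, we can choose $\mu>0$ so small that $2\mu(N+1)^{2s}<\e^2$ and the function
\[
h=K+\mu\nu
\]
satisfies $|h\circ\gamma_N-H_{G_0}\circ\gamma|<2\e$. As $\delta>4\e$, the maximum of $h\circ\gamma_N$ is attained at some $\tau_*<0$. Put $v_0=\gamma_N(\tau_*)$ and $v_1=\gamma_N(1)$. Then $v_0$ and $v_1$ are joined by a path in $S\cap\{h\le h(v_0)\}$, and
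\begin{equation}\label{ends}
\|v_0-\psi_0\|_s<r/4+\e,\qquad\|v_1-\psi_1\|_1<\e,\qquad h(v_0)-h(v_1)<2\delta .
\end{equation}

\emph{Step 3: the high modes.} Choose $n$ so large that
\begin{equation}\label{n}
n-1\ge8N(k+1),\qquad\lambda_n-\lambda_0\ge\frac4\mu\Big(\max_Sh-\min_Sh+1\Big).
\end{equation}
Let $G_1$ and $\Phi$ be given by Proposition \ref{prop:reduce}. Adding $\big(\sum_{j=1}^{n-1}\delta_jI_j\big)\circ\Phi^{-1}$ to $G_1$ replaces $\lambda_j$ by $\lambda_j+\delta_j$ in \eqref{model}. Set $\delta_0=\delta_n=0$ and
\[
\alpha_j=\lambda_j+\delta_j-\lambda_0\qquad(1\le j\le n).
\]
We choose the $\delta_j$ so that $\omega=(\alpha_1,\dots,\alpha_{n-1})/\alpha_n$ satisfies \eqref{dioph}, and so small that the resulting perturbation $G_2\in\cG$ has $[G_2-G_0]_k<2\e$.

Let $z^0$ have positive real coefficients, with actions $I_0=\mu-n\iota$ and $I_1=\dots=I_n=\iota$. We fix $\iota>0$ so small that $n\iota<\mu/4$, $\alpha_n\iota<1$ and $\|z^0\|_s<\e$.

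\emph{Step 4: the perturbation.} Apply Lemma \ref{lem:steer} with $h_*=h(v_0)+\alpha_n\iota/3$. For small $\kappa$ we obtain $T>T_0$, a control $g$ with $|g|\le\alpha_n\iota/3$ on $\R\times S$, and a solution $v(t)$. Redefine $g$ for negative times by $g(-t,v)=g(t,\bar v)$. The result is smooth, since $g$ vanishes near $t=0$.

Write $z_j=\sqrt{2I_j}\,e^{i\theta_j}$ and $\vartheta=(\theta_1-\theta_0,\dots,\theta_n-\theta_0)\in\T^n$. Fix an even $\xi\in C_c^\infty(\{|y|<1\})$ equal to $1$ near $0$. Fix also $\zeta\in C_c^\infty((0,\infty)^{n+1})$ equal to $1$ near $[\iota/3,\mu]^{n+1}$. With $\eta$ as in Lemma \ref{lem:clock}, define
\[
\Gamma(v+z)=g(t,v)\,\xi(y/\eta)\,\zeta(I)\qquad\text{if }\vartheta=t\alpha+(y,0),\quad|t|<T,\quad|y|<\eta,
\]
and $\Gamma=0$ otherwise. This is a smooth function on $Y_{N+n+1}$, invariant under phase rotation. Conjugation sends $(v,t,y)$ to $(\bar v,-t,-y)$, so $\Gamma$ is symmetric. We regard it as a finite-mode functional and set
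\[
G=G_2+\Gamma\circ\Phi^{-1}\in\cG .
\]
The coordinates $t$ and $y$ are locally affine functions of $\vartheta$, with slopes independent of $\kappa$. Neither $\Phi$ nor the cut-offs depend on $\kappa$. Using $T\le C\kappa^{-2N}$ and \eqref{n}, we obtain
\[
[\Gamma\circ\Phi^{-1}]_k\le C\kappa\,\eta^{-(k+1)}\le C\kappa^{1-4N(k+1)/(n-1)}\le C\kappa^{1/2},
\]
with $C$ independent of $\kappa$. Hence $G\in\cV$ for small $\kappa$.

\emph{Step 5: the orbit.} The space $Y_{N+n+1}$ is invariant for $H_G\circ\Phi$. On it the Hamiltonian is
\[
K(v)+\sum_{j=0}^n\big(\lambda_j+\delta_j+\nu(v)\big)I_j+\Gamma .
\]
Consider a point with $y=0$ and $I\in[\iota/3,\mu]^{n+1}$. Near it $\Gamma=g(t,v)$, where $t=\vartheta_n/\alpha_n$ for a suitable lift of $\vartheta_n$. Hamilton's equations there read
\begin{gather*}
\dot v=i\nabla_v\Big(K+\nu\sum_jI_j+g\Big),\qquad\dot\theta_j=\lambda_j+\delta_j+\nu(v),\\
\dot I_n=-\dot I_0=-\alpha_n^{-1}\partial_tg,\qquad\dot I_1=\dots=\dot I_{n-1}=0 .
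\end{gather*}
In particular $\dot\vartheta=\alpha$, whatever $v$ does. Starting from $v_0+z^0$, these equations are solved by $\vartheta=t\alpha$, the curve $v(t)$ of Step 4, and
\begin{equation}\label{In}
I_n(t)=\iota+\frac{h(v_0)-h(v(t))-g(t,v(t))}{\alpha_n},\qquad I_0(t)=\mu-(n-1)\iota-I_n(t).
\end{equation}
Here we used $\sum_jI_j=\mu$, and $\frac d{dt}(h+g)=\partial_tg$ along $v(t)$.

The bounds $h(v(t))<h_*$ and $|g|\le\alpha_n\iota/3$ give $I_n\ge\iota/3$. The second condition in \eqref{n} gives $I_n\le\iota+\mu/4$, and so $\mu/2\le I_0\le\mu$. Thus the actions remain in $[\iota/3,\mu]^{n+1}$, and we have a true solution on $[0,T]$. Its image $\psi(t)=\Phi(v(t)+z(t))$ is a trigonometric polynomial in $x$ that solves \eqref{nlsG}.

It remains to check the endpoints. By \eqref{ends} and Proposition \ref{prop:reduce}(1),
\[
\|\psi(0)-\psi_0\|_s<r/4+3\e<r .
\]
Since $\alpha_n=\lambda_n-\lambda_0$ and $g(T,\cdot)=0$, formulas \eqref{In} and \eqref{ends} give, for small $\kappa$,
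\[
\|z(T)\|_1^2=\|z^0\|_1^2+2\big(h(v_0)-h(v(T))\big)<\e^2+4\delta<r^2/16 .
\]
Therefore $\|\psi(T)-\psi_1\|_1<r/4+N\kappa+2\e<r$.
\end{proof}

\section{Applications}\label{sec:app}

We now prove Theorems \ref{thm:LD}, \ref{thm:wave} and \ref{thm:dense}, in that order. Each proof uses the following observation. The boundary of an open set is nowhere dense. So, given countably many open sets, there is a residual set of points that belong to each of these sets as soon as they belong to its closure.

\subsection{The converse of the Lagrange--Dirichlet theorem}

For generic $G$, the connecting orbits exist without any further perturbation.

\begin{prop}\label{prop:generic}
There is a residual set $\cG_*\subset\cG$ with the following property. Suppose $\psi_0\in X^s$, with $s\in\N$, and $\psi_1$ are linked for $G\in\cG_*$. Then for all $r>0$ and $l\in\N$, equation \eqref{nlsG} has a solution in $C([0,T];X^l)$, with $T>l$ and $\psi(0)\in X^\infty$, such that $\|\psi(0)-\psi_0\|_s<r$ and $\|\psi(T)-\psi_1\|_1<r$.
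\end{prop}

\begin{proof}
Fix a countable base of open sets for each $X^s$. Let $U$ be a basic set of some $X^s$, let $U'$ be a basic set of $X^1$, and let $l\in\N$. Denote by $\cU(U,U',l)$ the set of $G$ for which some solution in $C([0,T];X^l)$, with $T>l$, goes from $U\cap X^\infty$ to $U'$. This set is open, by continuous dependence.

Let $\cG_*$ be the complement of the union of the boundaries of these sets. If $\psi_0\in U$ and $\psi_1\in U'$ are linked for $G\in\cG_*$, then $G$ lies in the closure of $\cU(U,U',l)$ by Theorem \ref{thm:connect}. Hence it lies in $\cU(U,U',l)$.
\end{proof}

We also record the classical direction.

\begin{lemma}\label{lem:min}
Let $G\in\cG$. If $\phi$ is a local minimiser of $H_G$ at fixed mass, and is strict modulo phase rotation, then $\cO_\phi$ is stable.
\end{lemma}

\begin{proof}
Otherwise, for every small $\e>0$, conservation of mass and energy gives points $\varphi^n$ with $\dist(\varphi^n,\cO_\phi)=\e$, $M(\varphi^n)\to M(\phi)$ and $H_G(\varphi^n)\to H_G(\phi)$. A weak limit $\varphi$ of a subsequence has mass $M(\phi)$, lies within $\e$ of $\cO_\phi$, and satisfies $H_G(\varphi)\le H_G(\phi)$. So $\varphi\in\cO_\phi$. Since $\cN+G$ is weakly continuous, $\cT(\varphi^n)\to\cT(\varphi)$. The convergence is therefore strong, a contradiction.
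\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LD}]
Let $G\in\cG_*$ and let $\cK$ be stable. Given $\e>0$, choose an open neighbourhood $U\not\ni0$ of $\cK$ such that solutions starting in $U$ stay within $\e$ of $\cK$. Let $\psi\in U$ and $\varphi\in\cW(\psi)$. Lemma \ref{lem:lift}(2), with $E=H_G(\psi)$, gives points $\varphi^j\rightharpoonup\varphi$ that are linked to $\psi$. By Proposition \ref{prop:generic}, solutions starting in $U$ come arbitrarily close to each $\varphi^j$. Hence $\dist(\varphi^j,\cK)\le\e$. The distance to a compact set is weakly sequentially lower semicontinuous, so $\dist(\varphi,\cK)\le\e$. Thus $\cK$ is confined. The converse holds for every $G$.

(1) A negative direction gives an arc $\sigma\colon[0,\tau_1]\to X^1$ of constant mass, with $\sigma(0)=\phi$, along which $H_G$ strictly decreases. Then $\sigma(\tau_1)\notin\cO_\phi$, but $\sigma(\tau_1)\in\cW(\phi)$. So $\cO_\phi$ is not confined.

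(2) An isolated local minimiser is strict modulo phase, and Lemma \ref{lem:min} applies. Conversely, suppose that $\cO_\phi$ is isolated and confined, but that $\phi$ is not a local minimiser. Choose $\e>0$ so that no other profile of the same mass lies within $\e$ of $\cO_\phi$. Choose $\psi$ of the same mass, with $H_G(\psi)<H_G(\phi)$, whose well lies within $\e$ of $\cO_\phi$.

As $\psi$ is not a profile, its well contains a component $W$ of the open subset $\{H_G<H_G(\psi)\}$ of the mass sphere. On $\partial W$ the energy equals $H_G(\psi)$. Ekeland's variational principle therefore gives a minimising sequence $\varphi^n$ for $H_G$ in $W$ with
\[
-\varphi^n_{xx}=\beta_n\varphi^n-\nabla(\cN+G)(\varphi^n)+o(1)\quad\text{in }H^{-1}(0,\pi).
\]
Since $W$ is bounded, so are the numbers $\beta_n$, and the right-hand side is precompact in $H^{-1}$. A subsequence thus converges in $X^1$ to a profile that lies within $\e$ of $\cO_\phi$ and has lower energy. This is a contradiction.

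(3) If $\cK$ is confined and $\psi\in\cK$, then $\cW(\psi)\subset\cK$. If $\psi$ is not a profile, there is $\varphi\in\cW(\psi)$ with $H_G(\varphi)<H_G(\psi)$. The points $\varphi^j$ above lie in $\cK$, have energy $H_G(\psi)$, and converge weakly to $\varphi$. They have no strongly convergent subsequence, which contradicts compactness.
\end{proof}

\subsection{The Morse indices and nonlinear stability}\label{sec:wave}

\begin{proof}[Proof of Theorem \ref{thm:wave}]
For every $G\in\cG_\phi$, the Hessian of $H_G$ on the mass sphere at $\phi$ is the form
\[
u+iv\longmapsto\langle L_+u,u\rangle+\langle L_-v,v\rangle,\qquad u,v\text{ real},\quad u\perp\phi .
\]
It has a negative direction if $Q\ge1$ or $P\ge2$. If $\phi$ is nondegenerate, then $\phi^\perp$ and the span of $L_+^{-1}\phi$ are complementary and $L_+$-orthogonal. So $L_+$ is nondegenerate on $\phi^\perp$, with index $P-\fc$. The Hessian then has index $P+Q-\fc$, and its kernel is spanned by $i\phi$. If $P+Q=\fc$, then $\phi$ is a strict local minimiser modulo phase, and Lemma \ref{lem:min} proves (2). In all the cases of (1) there is a negative direction, which we may take in $X^\infty$.

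For rational $\e>0$ and $s\in\N$, let $\cU(\e,s)$ be the set of $G\in\cG_\phi$ that admit a solution with smooth datum satisfying \eqref{escape}. It is open in $\cG_\phi$. By the observation at the start of this section, it suffices to prove the following: for each $G_0\in\cG_\phi$ there is $\e$ such that $G_0$ lies in the closure of $\cU(\e,s)$ for every $s$.

Take an arc $\sigma\colon[0,\tau_1]\to X^\infty$ of constant mass, starting at $\phi$, along which $H_{G_0}$ strictly decreases. Choose a rational $\e>0$ with $3\e<\dist(\sigma(\tau_1),\cO_\phi)$. Given $s$, let $\psi_0=\sigma(\tau_0)$, where $\tau_0>0$ is so small that $\|\psi_0-\phi\|_s<\min\{1/s,\e\}$. Put
\[
E=H_{G_0}(\psi_0)<H_{G_0}(\phi).
\]
By Lemma \ref{lem:lift}(2) and weak lower semicontinuity of the distance, $\psi_0$ is linked to a point at distance more than $3\e$ from $\cO_\phi$. Theorem \ref{thm:connect} now gives $G_n\to G_0$ in $\cG$ and smooth solutions $\psi^n$ of the corresponding equations, with $\psi^n(0)\to\psi_0$ in $X^s$, that reach distance $2\e$ from $\cO_\phi$. Let $T_n$ be the first time at which this happens.

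The $G_n$ need not belong to $\cG_\phi$. To correct this, we claim that
\begin{equation}\label{avoid}
\limsup_{n\to\infty}\ \max_{0\le t\le T_n}|(\psi^n(t),\phi)|<\|\phi\|^2 .
\end{equation}
The solutions are uniformly bounded in $X^1$ on $[0,T_n]$. Hence $M(\psi^n(t))\to M(\phi)$ and $H_{G_0}(\psi^n(t))\to E$, uniformly in $t\in[0,T_n]$. If \eqref{avoid} failed, some sequence $\psi^n(t_n)$ would have a weak limit point giving equality in the Cauchy--Schwarz inequality with $\phi$. That point would lie in $\cO_\phi$. Weak lower semicontinuity would then give $H_{G_0}(\phi)\le E$, which is false.

By \eqref{avoid}, there is a smooth $\xi\colon\R\to\R$ that vanishes near $\|\phi\|^4$ and equals $1$ near all the values $|(\psi^n(t),\phi)|^2$, for $n$ large and $t\le T_n$. The functional $Z(\psi)=\xi(|(\psi,\phi)|^2)$ is symmetric, because $\phi$ is real. It belongs to $\cG$, because $\Pi_m\phi\to\phi$ in $X^\infty$. Therefore
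\[
G_n'=G_0+Z\cdot(G_n-G_0)
\]
lies in $\cG_\phi$ and converges to $G_0$. It agrees with $G_n$ near $\psi^n([0,T_n])$, so $G_n'\in\cU(\e,s)$ for large $n$.
\end{proof}

\begin{rem}
For a nondegenerate wave, the Hamiltonian--Krein index formula \cite{KKS,CCLM} reads $k_r+2k_c+2k_i^-=P+Q-\fc$. Here $k_r$ counts positive eigenvalues, $k_c$ counts eigenvalues in the open first quadrant, and $k_i^-$ counts pairs of imaginary eigenvalues of negative Krein signature. Separating $k_c$ from $k_i^-$ is the difficulty left open in \cite{CCLM} when $P,Q\ge1$. Theorem \ref{thm:wave} shows that generic nonlinear stability does not depend on this separation.
\end{rem}

\subsection{Dense orbits and growth of Sobolev norms}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Let $U'$ be a basic open set of $X^1$ and let $l\in\N$. Denote by $\cV(U',l)$ the set of data in $X^s$ whose solution exists in $X^{\min\{s,l\}}$ up to some time $T>l$ with $\psi(T)\in U'$. This set is open in $X^s$. The profiles, together with $0$, form a closed subset of $X^s$. It has empty interior: the energy is constant along any smooth arc of profiles of equal mass, and this is incompatible with the smooth arcs constructed in Lemma \ref{lem:lift}(1).

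We remove this closed set and the boundaries of all the $\cV(U',l)$. Let $\psi_0$ lie in the residual set that remains.

Suppose $\psi_1\in U'$ is linked to $\psi_0$. By Proposition \ref{prop:generic}, $\psi_0$ lies in the closure of $\cV(U',l)$ for every $l$, and hence in $\cV(U',l)$ itself. Taking $\psi_1=\psi_0$ shows that the solution exists in $X^s$ for all $t\ge0$. In general, we see that every point linked to $\psi_0$ is an $\omega$-limit point in $X^1$. These points include the path component of $\psi_0$ in its mass--energy surface. The solution never leaves that component, so (1) follows.

By Lemma \ref{lem:lift}(2), each $\varphi\in\cW(\psi_0)$ is a weak limit of points linked to $\psi_0$. A diagonal argument gives $t_n\to\infty$ with $\psi(t_n)\rightharpoonup\varphi$ in $X^1$, and therefore uniformly. This proves (2).

Since $\psi_0$ is not a profile, we may take $\varphi$ with $H_G(\varphi)<H_G(\psi_0)$. If a subsequence of $\psi(t_n)$ were bounded in $X^r$ for some $r>1$, it would converge to $\varphi$ strongly in $X^1$. This would contradict conservation of energy, and (3) follows.
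\end{proof}

\end{document}
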